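\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\QQ{\mathbb{Q}}\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}
\def\cX{\mathcal{X}}\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}\def\cU{\mathcal{U}}\def\cY{\mathcal{Y}}
\def\cW{\mathcal{W}}\def\cK{\mathcal{K}}\def\cZ{\mathcal{Z}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bM{\mathbf{M}}
\def\bPsi{\mathbf{\Psi}}\def\bPhi{\mathbf{\Phi}}
\def\HM{H_{\mathcal{M}}}\def\HH{H_{\mathcal{H}}}
\def\CH{\mathrm{CH}}\def\AJ{\mathrm{AJ}}\def\DM{\mathrm{DM}}
\def\Hom{\mathrm{Hom}}\def\Hg{\mathrm{Hg}}\def\cl{\mathrm{cl}}
\def\spe{\mathrm{sp}}\def\sing{\mathrm{sing}}\def\inv{\mathrm{inv}}
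\def\Eff{\mathrm{Eff}}\def\Log{\mathrm{Log}}\def\fr{\mathfrak{r}}
\def\Lim{\mathrm{Lim}}\def\li{\mathrm{lim}}

\begin{document}

\title[The elevator for cycles that do not extend]{The $K$-theory elevator for cycles that do not extend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limit of the normal function of any family of higher Chow cycles is identified with a regulator, in any number of parameters, without assuming that the cycle extends or that the normal function is nonsingular. A nonsingular limit is shown to come from the motivic cohomology of the singular fiber itself in codimension at most two, and in every codimension for degenerations over a number field with mixed Tate double loci. For ordinary cycles of all codimensions, the same assertion is proved equivalent to the Lefschetz standard conjecture.
\end{abstract}

\maketitle

{\it He must so to speak throw away the ladder, after he has climbed up on it.} -- L. Wittgenstein, \emph{Tractatus}, 6.54

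\tableofcontents

\section{\bf Introduction}

Our subject is the value, at a singular fiber, of the normal function of a family of algebraic cycles. Let $f:\cX\to\cS$ be a projective morphism from a smooth complex variety to a smooth curve. Suppose it is smooth away from the fiber $X_0$, and put $\cX^*=\cX\setminus X_0$. A cycle $\Xi\in\CH^p(\cX^*,r)$, fiberwise homologically trivial if $r=0$, has an admissible normal function $\nu$ with values in the intermediate Jacobians of $H^{2p-r-1}(X_t,\QQ(p))$. Either $\nu$ is singular at $0$, or it has a limit in the Jacobian of the monodromy invariants. These invariants receive a map $\fr^*$ from the cohomology of $X_0$.

The main theorem of del \'Angel, Doran, Iyer, Kerr, Lewis, M\"uller-Stach and Patel \cite[Thm.~5.2]{7A} concerns $r>0$ and has two parts. If the \emph{cohomology class} of $\Xi$ has no residue on $X_0$, then $\nu$ is nonsingular. If the \emph{cycle} $\Xi$ extends to $\cX$, then the limit is the regulator of its restriction to $X_0$. The semistable case goes back to \cite{GGK} for $r=0$ and to \cite{DK} for $r>0$; see \cite{Ss} for applications. The second hypothesis asks for the vanishing of a residue in $\CH^{p-1}(X_0,r-1)$, and is stronger than the first. One would like to have the second conclusion under the first hypothesis:
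\begin{equation}\tag{G}\label{G}
\begin{gathered}
\text{if $\nu$ is nonsingular at $0$, then }\lim\nu=\fr^*\AJ(z)\\
\text{for some homologically trivial }z\in\HM^{2p-r}(X_0,\QQ(p)).
\end{gathered}
\end{equation}
A class $z$ on the singular fiber is what allows $\Xi$ to ``go up'' to the higher $K$-groups of the strata of $X_0$.

In \S\ref{S3} we remove all the hypotheses at the cost of enlarging the target. Every $\Xi$ specializes to the motivic cohomology of a link motive and of a limit motive. The regulators of these classes compute the singularity, the limit, and the regularized limit of a singular $\nu$ (Theorem \ref{thmA}). This holds for all $r\geq0$ and any number of parameters, and contains \cite[Thm.~5.2]{7A}. The two motives are those of Levine \cite{Le} and Ayoub \cite{Ay}, the second in truncated form. The proof is fairly formal given Tubach's Hodge realization \cite{T1}, whose relation to nearby cycles is treated in \cite{T2}.

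The return to $X_0$ is not formal. In \S\ref{S4} we attach to a nonsingular $\Xi$ a single Hodge class, and show that \eqref{G} follows if this class is motivic. This proves \eqref{G} in two situations (Theorem \ref{thmB}). The first is $p\leq2$, with $r$, the fiber dimension and the number of parameters arbitrary. It covers the codimension of all the worked examples of \cite{7A}. The second allows all $p$ and $r$. Here the family is defined over a number field, and the intersections of two or more components of $X_0$ have mixed Tate motives. This includes all families of curves, and all degenerations to ordinary double points, defined over $\overline{\QQ}$.

In \S\ref{S5} we determine what \eqref{G} would cost in general. For $r=0$ it is \emph{equivalent} to Grothendieck's Lefschetz standard conjecture (Theorem \ref{thmC}). So is the existence of the cohomologically trivial extensions used to define the Beilinson--Bloch height \cite[\S2.2]{Be}. That the standard conjectures yield such extensions is known, by work of Bloch--Gillet--Soul\'e \cite{BGS}, K\"unnemann \cite{Ku} and Zhang \cite{Zh}. We have not found the converse in the literature. Thus \eqref{G} in full would imply the standard conjectures over $\CC$. We do not prove it in full: for $r>0$ and $p\geq3$, outside the Tate case, we leave it open.

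All cycle groups and cohomology groups have rational coefficients. Mixed Hodge structures are graded-polarizable, and we put $\Hg(H)=\Hom(\QQ,H)$ and $J(H)=\mathrm{Ext}^1(\QQ,H)$ in that category. Higher Ext groups vanish. Since pure polarizable structures are semisimple, $J(H)=0$ when all weights of $H$ are $\geq0$.

\section{\bf A first view: singularities and limits}\label{S2}

\subsection{Three invariants}\label{setup}
From now on $\cS$ is a smooth variety of any dimension, with a point $\imath_0:\{0\}\to\cS$. We fix regular functions $t_1,\dots,t_e$ which are part of a coordinate system centered at $0$, and let $\jmath:\cS^*\to\cS$ be the open set $t_1\cdots t_e\neq0$. Let $\pi:\cX^*\to\cS^*$ be smooth and projective of relative dimension $d$. Put
\[
n=2p-r-1,\qquad \cV=R^n\pi_*\QQ(p),\qquad b=\imath_0^*\jmath_*,
\]
where all functors are derived.

For an admissible variation $\cU$ on $\cS^*$, let $U_{\li}$ be the summand of its limit mixed Hodge structure at $0$ on which the local monodromies are unipotent. It depends on the $t_i$. Let $N_i$ be the monodromy logarithms and $U^{\inv}=\bigcap\ker N_i$. The cohomology of $b(\cU)$ is that of the Koszul complex of the maps $N_i:U_{\li}\to U_{\li}(-1)$ (\cite{Sa}; cf.\ \cite{BFNP}). In particular $H^0b(\cU)=U^{\inv}$.

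Let $\Xi\in\CH^p(\cX^*,r)$, always assumed fiberwise homologically trivial when $r=0$. Its normal function $\nu$ is an extension
\[
0\to\cV\to\cE\to\QQ\to0
\]
of admissible variations. It has three invariants at $0$.
\begin{itemize}
\item The \emph{singularity} $\sing(\nu)\in\Hg(H^1b(\cV))$ is the image of $1$ under the connecting map. It vanishes exactly when $E^{\inv}\to\QQ$ is onto.
\item In that case the \emph{limit} $\lim\nu\in J(V^{\inv})$ is the class of $E^{\inv}$.
\item In every case the \emph{regularized limit} $\Lim_t\,\nu\in J(V_{\li})$ is the class of $E_{\li}$.
\end{itemize}
For a curve $\cS$, the first two agree with the invariants of \cite[\S5]{7A}. Indeed, the base change used there to reach unipotent monodromy only adds a complementary summand to $V_{\li}$.

\subsection{Two toy models}
Take $d=0$ and $p=r=1$, and let $\Xi$ be a function $t^mu$ with $u(0)\neq0$. Then $\nu=m\log t+\log u$ is singular when $m\neq0$. Its regularized limit $\log u(0)$ is nevertheless a regulator.

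Next take a family of curves and a class $\Xi_1\in\CH^2(\cX,2)$. Put $\Xi=\Xi_1+\{t,a\}$, with $a\in\CC^*$ not a root of unity. The added symbol changes neither the normal function nor the residue in cohomology. But its tame symbol along $X_0$ is nontorsion, so $\Xi$ does not extend. Here one can see which term to discard. In general we must construct $z$ without being given such a decomposition.

\section{\bf Motivic picture: specialization without extension}\label{S3}

\subsection{Motives and regulators}
Write $\DM(Z)$ for the stable $\infty$-category of constructible rational motives over a variety $Z$, with its six operations \cite{CD}. By \cite[Thm.~4.4]{T1} there is a realization
\[
\rho:\DM(Z)\to D^b\mathrm{MHM}(Z)
\]
which commutes with the six operations and lifts the Betti realization. Cohomology sheaves $\mathcal H^m$ are taken for the standard $t$-structure, so that variations sit in degree $0$.

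For $\mathbf N\in\DM(\CC)$ put $H^m\mathbf N=H^m(\rho\mathbf N)$ and
\[
\HM^m(\mathbf N)=\Hom(\QQ,\mathbf N[m]),\qquad \HH^m(\mathbf N)=\Hom(\QQ,\rho\mathbf N[m]).
\]
Realization gives the regulator $c:\HM^m\to\HH^m$, and there is an exact sequence
\begin{equation}\label{ses}
0\to J(H^{m-1}\mathbf N)\to\HH^m(\mathbf N)\to\Hg(H^m\mathbf N)\to0.
\end{equation}
It defines the class $\cl(x)\in\Hg(H^m\mathbf N)$ of $x\in\HM^m(\mathbf N)$. If $\cl(x)=0$, we call $x$ \emph{homologically trivial} and obtain $\AJ(x)\in J(H^{m-1}\mathbf N)$. For $m=1$, the element $x$ determines a triangle $\mathbf N\to\mathbf N'\to\QQ$. Then $\cl(x)=0$ exactly when $H^0\mathbf N'\to\QQ$ is onto, and $\AJ(x)$ is the class of the extension $H^0\mathbf N'$.

Let $h(Z)$ be the direct image of $\QQ_Z$ to a point, so that $\HM^m(h(Z)(p))=\HM^m(Z,\QQ(p))$. On these groups $c$ is the usual regulator of \cite{Bl,KLM}. For smooth $Z$, both are obtained from the class of a cycle in the cohomology with supports of $(Z\times\square^r,Z\times\partial\square^r)$; for singular $Z$, both are extended by a hyperresolution. A universal sign in the conventions would affect none of our statements.

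\subsection{The link and the limit motive}
Let $\cK_i$ be the Kummer motive of the unit $t_i$, an extension of $\QQ(-1)$ by $\QQ$ on $\cS^*$. Fix $\ell\geq d+p+1$ and set
\[
\Log=\bigotimes_{i=1}^e\mathrm{Sym}^\ell\cK_i,\qquad\psi(\mathbf N)=b(\mathbf N\otimes\Log).
\]
The motive $\Log$ has a finite filtration whose first step is $\QQ$ and whose other graded pieces are sums of $\QQ(-a)$ with $a\geq1$ \cite[\S3.6]{Ay}. In particular there is a natural map $b\to\psi$.

\begin{lemma}\label{kos}
Let $\cU$ be an admissible variation with all $N_i^{\ell+1}=0$. Then $H^0\psi(\cU)=U_{\li}$, and $H^0b(\cU)\to H^0\psi(\cU)$ is the inclusion of $U^{\inv}$. For $q>0$, $H^q\psi(\cU)$ is an iterated extension of subquotients of $U_{\li}(-q(\ell+1))$. If $e=1$, then $H^1\psi(\cU)=U_{\li}(-\ell-1)$.
\end{lemma}

\begin{proof}
The limit of $\mathrm{Sym}^\ell\cK_i$ is $\bigoplus_{a=0}^\ell\QQ(-a)x^a$, with monodromy logarithm $d/dx$. On polynomials of degree $\leq\ell$ with coefficients in $U_{\li}$, the operator $N_i+d/dx$ has kernel $\{e^{-xN_i}v\}\cong U_{\li}$. Its cokernel, with the twist from the Koszul complex, is $U_{\li}(-\ell-1)$. Apply this to one variable at a time.
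\end{proof}

Put $\bM=\pi_*\QQ(p)[n]$. The cycle $\Xi$ is a morphism $\QQ\to\bM[1]$, so it gives a triangle $\bM\to\bM'\to\QQ$ on $\cS^*$. Because the fibers of $\Xi$ are homologically trivial, $\mathcal H^0\bM'=\cE$ and $\mathcal H^m\bM'=\mathcal H^m\bM$ for $m\neq0$. Define
\[
\bB=b(\bM),\qquad\bPsi=\psi(\bM).
\]
These are the \emph{link motive} and the \emph{limit motive}, and neither involves $\Xi$ or a model over $\cS$. The specializations of $\Xi$ are
\[
\spe(\Xi):\QQ\to b(\QQ)\xrightarrow{b(\Xi)}\bB[1],
\]
and its image $\spe_t(\Xi)\in\HM^1(\bPsi)$. The corresponding extensions of $\QQ$ are
\[
\bB'=b(\bM')\times_{b(\QQ)}\QQ,\qquad\bPsi'=\psi(\bM')\times_{\psi(\QQ)}\QQ.
\]

Suppose that $f:\cX\to\cS$ is a proper morphism restricting to $\pi$ over $\cS^*$, with fiber $\imath:X_0\to\cX$ over $0$. Put $\bA=h(X_0)(p)[n]$. Proper base change gives a map $\bA\to\bB$. The composite
\[
\fr^*:H^n(X_0)(p)=H^0\bA\to H^0\bB\to V^{\inv}
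\]
is the usual specialization map.

\subsection{The limit formula}

\begin{thm}\label{thmA}
Let $\Xi\in\CH^p(\cX^*,r)$ be as in \S\ref{setup}, with $r\geq0$ arbitrary.
\begin{enumerate}[(a)]
\item The class $\spe_t(\Xi)$ is homologically trivial, $J(H^0\bPsi)=J(V_{\li})$, and
\[
\Lim_t\,\nu=\AJ(\spe_t\Xi).
\]
\item There is a map $\rho\bB\to b(\cV)$, independent of $\Xi$, which sends $c(\spe\,\Xi)$ to the class of $\nu$ in $\Hom(\QQ,b(\cV)[1])$. So $c(\spe\,\Xi)$ determines $\sing(\nu)$ and $\lim\nu$. If $e=1$, then $\spe(\Xi)$ is homologically trivial if and only if $\sing(\nu)=0$, and then $\lim\nu$ is the image of $\AJ(\spe\,\Xi)$ in $J(V^{\inv})$.
\item Let $\cX\to\cS$ be any proper model, possibly singular. Suppose that $\Xi$ extends to $\bar\Xi\in\HM^{2p-r}(\cX,\QQ(p))$, and if $r=0$ that $\imath^*\bar\Xi$ is homologically trivial. Then $\sing(\nu)=0$ and $\lim\nu=\fr^*\AJ(\imath^*\bar\Xi)$.
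\end{enumerate}
\end{thm}

\begin{proof}
(a) The cohomology sheaves of $\bM$, $\bM'$ and $\QQ$ have limit weights in $[-2p,2d]$, and satisfy $N_i^{d+2}=0$. By Lemma \ref{kos}, their $H^0\psi$ has weights $\leq2d$, while their $H^q\psi$ for $q>0$ has weights $\geq2\ell+2-2p>2d$. Apply the exact functor $W_{2d}$ to the spectral sequence $H^q\psi(\mathcal H^m)\Rightarrow H^{q+m}\psi$. Only the terms with $q=0$ remain. In particular the cone of $\QQ\to\psi(\QQ)$ has weights $>2d$, and
\begin{equation}\label{low}
W_{2d}H^0\bPsi=V_{\li},\qquad W_{2d}H^0\bPsi'=E_{\li},
\end{equation}
compatibly with the maps to $\QQ$. Thus $H^0\bPsi'\to\QQ$ is onto, and $H^0\bPsi'$ is the pushout of $E_{\li}$. Finally $H^0\bPsi/V_{\li}$ has positive weights, so its $\Hg$ and $J$ vanish.

(b) The pure complex $\rho\bM$ is the sum of its shifted cohomology sheaves \cite{Sa}. Choose $\varpi:\rho\bM\to\cV$ inducing the identity on $\mathcal H^0$. The pushout of $\rho\bM'$ along $\varpi$ is $\cE$, so $\nu=\varpi[1]\circ\rho(\Xi)$. The required map is $b(\varpi)$.

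Let $e=1$. The cone of $\QQ\to b(\QQ)$ is $\QQ(-1)[-1]$, so $H^0\bB'=H^0b(\bM')$. The spectral sequence for $b(\bM')$ has only two columns. Hence
\begin{equation}\label{onto}
H^0\bB'\to E^{\inv}\quad\text{is surjective.}
\end{equation}
This map commutes with the projections to $\QQ$ and restricts to $H^0\bB\to V^{\inv}$. Both remaining assertions follow.

(c) If $r>0$, then $H^{2p-r}(X_0)(p)$ has negative weights, so $\imath^*\bar\Xi$ is homologically trivial in this case too. Let $\bar\bM'$ be the extension of $\QQ$ by $f_*\QQ(p)[n]$ on $\cS$ given by $\bar\Xi$. Then $H^0\imath_0^*\bar\bM'$ is the extension $\AJ(\imath^*\bar\Xi)$. The map $\imath_0^*\bar\bM'\to b(\bM')$ sends it to $E^{\inv}$, inducing $\fr^*$ on the subobject and the identity on $\QQ$.
\end{proof}

\begin{rem}
Let $\cX$ be smooth, $\cS$ a curve, and $r>0$. In the exact sequence
\[
H^{2p-r}(X_0)(p)\to H^1\bB\to H^{2p-r+1}_{X_0}(\cX)(p),
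\]
the second map sends $\cl(\spe\,\Xi)$ to the residue of the class of $\Xi$. The first term has negative weights. So by (b), this residue vanishes if and only if $\sing(\nu)=0$. Together with (c), this recovers both parts of \cite[Thm.~5.2]{7A}.
\end{rem}

\section{\bf Going up on the singular fiber}\label{S4}

In this section $f:\cX\to\cS$ is a projective model of $\pi$, with $\cX$ smooth and connected.

\begin{thm}\label{thmB}
Let $\Xi\in\CH^p(\cX^*,r)$ have $\sing(\nu)=0$. Assume one of the following.
\begin{enumerate}[(i)]
\item $p\leq2$.
\item $\cS$ is a curve, and $f$, $0$, $t$, $\Xi$ are defined over a number field $k\subset\CC$. The reduced fiber is a strict normal crossing divisor $\bigcup Y_i$, with the $Y_i$ defined over $k$. Each $Y_I=\bigcap_{i\in I}Y_i$ with $|I|\geq2$ has a mixed Tate motive over $k$.
\end{enumerate}
Then there is a homologically trivial $z\in\HM^{2p-r}(X_0,\QQ(p))$ whose image in $\HM^1(\bPsi)$ is $\spe_t(\Xi)$, and
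\[
\lim\nu=\fr^*\AJ(z).
\]
In case (ii), $z$ is defined over $k$.
\end{thm}

The cycle is not assumed to extend, and (ii) puts no condition on the motives of the components $Y_i$.

\subsection{A Hodge class}
Let $\bPhi$ and $\bPhi'$ be the cones of $\bA\to\bPsi$ and $\bA\to\bPsi'$. There is a triangle $\bPhi\to\bPhi'\to\QQ$.

Since $\cX$ is smooth, the local invariant cycle theorem \cite[Cor.~6.2.9]{BBD} says that $\fr^*$ is onto. As $H^0\bA$ has negative weights, \eqref{low} shows that its image in $H^0\bPsi'$ is exactly $V^{\inv}\subset E_{\li}$. Therefore $E^{\inv}/V^{\inv}=\QQ$ embeds in $H^0\bPhi'$. This gives a class
\[
\sigma\in\Hg(H^0\bPhi')
\]
which maps to $1\in\QQ$.

\begin{lemma}\label{crit}
If $\sigma=\cl(w)$ for some $w\in\HM^0(\bPhi')$, then there is a class $z$ as in Theorem \ref{thmB}.
\end{lemma}

\begin{proof}
The composite $\QQ\xrightarrow{w}\bPhi'\to\QQ$ is the identity, since its realization is. Put $\bA'=\bPsi'\times_{\bPhi'}\QQ$, formed using $w$. The triangle $\bA\to\bA'\to\QQ$ defines a class $z\in\HM^1(\bA)$. The map $\bA'\to\bPsi'$ is a morphism of extensions of $\QQ$, so $z$ maps to $\spe_t(\Xi)$.

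The image of $H^0\bA'$ in $H^0\bPsi'$ is the preimage of $\QQ\sigma$. This preimage is $E^{\inv}$, because the kernel of $H^0\bPsi'\to H^0\bPhi'$ is $V^{\inv}$. So $H^0\bA'\to\QQ$ is onto, and $E^{\inv}$ is the pushout of $H^0\bA'$ along $\fr^*$.
\end{proof}

\subsection{Codimension two}
Let $\Eff\subset\DM(\CC)$ be the thick subcategory generated by the $h(Y)$ with $Y$ smooth and projective. It contains $\Eff(-1)$. By resolution of singularities it contains $h(Z)$ for every variety $Z$.

\begin{lemma}\label{wt1}
For $\mathbf N\in\Eff(1)$, the regulator $\HM^m(\mathbf N)\to\HH^m(\mathbf N)$ is bijective for all $m$.
\end{lemma}

\begin{proof}
It suffices to take $\mathbf N=h(Y)(1)$ with $Y$ smooth, projective and connected. The motivic groups are $\CC^*\otimes\QQ$ for $m=1$, $\mathrm{Pic}(Y)\otimes\QQ$ for $m=2$, and $0$ otherwise. By \eqref{ses}, the group $\HH^1$ is $\CC/\QQ(1)$, and $\HH^2$ is an extension of $\Hg(H^2(Y)(1))$ by $J(H^1(Y)(1))$. So the exponential and the Lefschetz $(1,1)$ theorem settle $m=1,2$. The other groups $\HH^m$ vanish by weights. For $m=3$ this uses that we work with polarizable structures.
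\end{proof}

\begin{lemma}\label{eff}
The motive $\bPhi$ belongs to $\Eff(p-1)$.
\end{lemma}

\begin{proof}
Let $i:Z\to\cX$ be the complement of $\cX^*$. By purity on $\cX$, $i^!\QQ$ is the dualizing object $\omega_Z$ twisted by $-\dim\cX$, up to shift. By resolution and induction on dimension, $\omega_Z$ lies in the thick subcategory generated by the $g_*\QQ(\dim Z')$. Here $g:Z'\to Z$ is projective, $Z'$ is smooth, and $\dim Z'<\dim\cX$. So $i^!\QQ$ is built from objects $g_*\QQ(-a)$ with $a\geq1$.

Restrict to $X_0$ and take the direct image to a point. By proper base change, $g_*\QQ(-a)$ becomes $h(g^{-1}X_0)(-a)\in\Eff(-1)$. The localization triangle now shows that the cone of $\bA\to\bB$ lies in $\Eff(p-1)$. Hence $\bB\in\Eff(p)$. The cone of $\bB\to\bPsi$ is built from twists $\bB(-a)$ with $a\geq1$, so it also lies in $\Eff(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
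For $p\leq2$, both $\bPhi$ and $\QQ$ lie in $\Eff(1)$, and hence so does $\bPhi'$. By \eqref{ses} and Lemma \ref{wt1}, every Hodge class in $H^0\bPhi'$ is motivic. Apply Lemma \ref{crit}.
\end{proof}

\subsection{Tate double loci}
We now work in $\DM(k)$. Call a motive \emph{Tate} if it lies in the thick subcategory generated by the $\QQ(a)$. We use two facts from \cite{DG}, both resting on Borel's theorem.

First, Tate motives have a bounded $t$-structure with heart $\mathrm{MT}(k)$, for which realization is exact and conservative. Objects of $\mathrm{MT}(k)$ have a weight filtration with graded pieces sums of $\QQ(a)$. Moreover $\Hom(\QQ,\mathbf N[m])=0$ for $\mathbf N\in\mathrm{MT}(k)$ and $m\geq2$.

Second, consider systems of de Rham and Betti realizations for all embeddings of $k$. The functor from $\mathrm{MT}(k)$ to such systems is fully faithful, and its image is stable under subobjects \cite[Prop.~2.14]{DG}. These systems are defined on all of $\DM(k)$ \cite{Hu}. Consequently:
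\begin{equation}\label{sub}
\begin{gathered}
\text{if $\mathbf N\to\mathbf T$ is a morphism in $\DM(k)$ with $\mathbf T$ Tate, then the}\\
\text{image of $H^0\mathbf N\to H^0\mathbf T$ comes from a subobject in $\mathrm{MT}(k)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{tate}
Under hypothesis (ii), there is a morphism from $\Theta=\bA(-\ell-1)[-1]$ to $\bPhi$ whose cone is Tate.
\end{lemma}

\begin{proof}
For $\mathbf N\in\DM(\cS^*)$, let $C(\mathbf N)$ be the cone of the product map
\[
h(X_0)\otimes b(\mathbf N)\to b(\pi_*\QQ\otimes\mathbf N).
\]
The functor $C$ is exact and commutes with twists. We claim that $C(\QQ)$ is Tate.

Write $\jmath':\cX^*\to\cX$ for the inclusion. Then $C(\QQ)$ is the cohomology on $X_0$ of the cone of $f^*\jmath_*\QQ\to\jmath'_*\QQ$. Let $\Sigma=\bigcup_{i\neq j}Y_i\cap Y_j$. On $Y_i\setminus\Sigma$, source and target are both extensions of $\QQ(-1)[-1]$ by $\QQ$. The map is the identity on $\QQ$, and on the quotient it is multiplication by the multiplicity of $Y_i$. So the cone restricted to $X_0$ is supported on $\Sigma$, and its cohomology may be computed there.

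By purity, $\jmath'_*\QQ$ is built from twists of $\QQ_{\cX}$ and of the $\QQ_{Y_I}$. So $C(\QQ)$ is built from twists of $h(\Sigma)$ and of the $h(Y_I\cap\Sigma)$. These varieties are unions of strata $Y_J$ with $|J|\geq2$, and the claim follows by Mayer--Vietoris. Hence $C(\Log)$ is Tate as well.

The cone of $\QQ\to\psi(\QQ)$ is Tate, since $b(\QQ)$ is. By Lemma \ref{kos} it realizes to $\QQ(-\ell-1)[-1]$, so it is isomorphic to this motive. The factorization $\bA\to\bA\otimes\psi(\QQ)\to\bPsi$ now gives a triangle $\Theta\to\bPhi\to C(\Log)(p)[n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
The cone $\mathbf T$ of $\Theta\to\bPhi'$ is Tate, being an extension of $\QQ$ by the cone in Lemma \ref{tate}. Let $\bar\sigma\in H^0\mathbf T$ be the image of $\sigma$, and let $I$ be the image of $H^0\bB'\to H^0\mathbf T$.

The structure $E^{\inv}$ has weights $\leq0$. By \eqref{low}, \eqref{onto} and strictness, the image of $W_0H^0\bB'$ in $H^0\bPsi'$ is therefore $E^{\inv}$. It follows that $W_0I=\QQ\bar\sigma$. By \eqref{sub}, this line comes from a subobject in $\mathrm{MT}(k)$, which maps isomorphically onto $\QQ$. So $\bar\sigma$ is the realization of a morphism from $\QQ$ to the degree zero cohomology object of $\mathbf T$. This morphism lifts to $\bar w:\QQ\to\mathbf T$, because the obstructions lie in groups $\Hom(\QQ,\mathbf N[m])$ with $m\geq2$.

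Since $p-\ell-1<0$, the motive $\Theta$ has no motivic cohomology, and its realization has positive weights. So $\bar w$ lifts to $w\in\HM^0(\bPhi')$. The Hodge class $\cl(w)-\sigma$ lies in the image of $H^0\Theta$, and thus vanishes. Apply Lemma \ref{crit}; the construction there takes place over $k$.
\end{proof}

\begin{rem}
It is enough to check (ii) on a smooth model $\tilde\cX$ with a projective morphism to $\cX$ that is an isomorphism over $\cS^*$. Indeed, push-forward gives a map $h(\tilde X_0)\to h(X_0)$ commuting with the maps to the link motive. For a family of curves the double loci are points. If $X_0$ has only ordinary double points, blowing them up makes the double loci smooth quadrics. In both cases (ii) holds after enlarging $k$.
\end{rem}

\begin{example}
Take a semistable family of genus $g$ curves over $k$, where $X_0$ is a union of copies of $\PP^1_k$ meeting at rational points. Let $p\geq2$. The descent spectral sequence gives $\HM^2(X_0,\QQ(p))\cong K_{2p-1}(k)_{\QQ}^{\,g}$, and $V^{\inv}\cong\QQ(p)^g$. So \emph{every} nonsingular $\Xi\in\CH^p(\cX^*,2p-2)$ over $k$ goes up to $K_{2p-1}(k)$. Its limit in $(\CC/\QQ(p))^g$ is a $g$-tuple of regulators of elements of that group.
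\end{example}

\section{\bf Application to the standard conjectures}\label{S5}

In this section $r=0$ and $\cS$ is a curve. The cokernel of $N:V_{\li}\to V_{\li}(-1)$ then has weights $\geq1$, so $\sing(\nu)=0$ automatically. Every $\Xi$ extends to $\cX$ by taking closures, but the restriction of the closure to $X_0$ need not be homologically trivial.

The Lefschetz standard conjecture for a polarized variety asserts that the inverses of the hard Lefschetz isomorphisms are induced by algebraic cycles.

\begin{thm}\label{thmC}
The following are equivalent. In (2) and (3), $f$ ranges over all projective degenerations over a curve with smooth total space, and $\Xi$ over all fiberwise homologically trivial classes in $\CH^p(\cX^*)$, for all $p$.
\begin{enumerate}[(1)]
\item The Lefschetz standard conjecture holds for all smooth projective complex varieties.
\item Every $\Xi$ has an extension to $\cX$ whose class in $H^{2p}(X_0)$ is zero.
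\item Statement \eqref{G} holds for every $\Xi$.
\end{enumerate}
\end{thm}

The implication (2)$\Rightarrow$(3) is Theorem \ref{thmA}(c). We recall the known argument for (1)$\Rightarrow$(2), and then prove (3)$\Rightarrow$(1) in three steps. For $p=2$, statement (2) is known unconditionally; cf.\ \cite{GS,GGK}.

\subsection{Cohomologically trivial extensions}
Let $\bar\Xi$ be any extension of $\Xi$, and let $g:\tilde Y\to\cX$ resolve the components of $X_0$. By Theorem \ref{thmA}(b), the class of $\imath^*\bar\Xi$ lies in the image $I$ of $H^{2p}_{X_0}(\cX)\to H^{2p}(X_0)$. The source has weights $\geq2p$ and the target has weights $\leq2p$. Hence $I$ is the image of $H^{2p-2}(\tilde Y)(-1)$, and $I$ injects into $H^{2p}(\tilde Y)$.

So $g^*[\bar\Xi]$ is in the image of the algebraic correspondence $u=g^*g_*$. Under (1), homological motives form a semisimple abelian category \cite{Kl1,Ja}. There is then an algebraic correspondence $v$ with $uvu=u$. The extension $\bar\Xi-g_*vg^*\bar\Xi$ has class in $I$ and trivial pullback to $\tilde Y$. This proves (2).

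\subsection{A degenerating double cover}
The first step makes an \emph{arbitrary} cycle appear in the limit of homologically trivial ones. Double covers in which a subvariety splits are a classical source of such cycles.

\begin{prop}\label{cover}
Assume (3). Let $Y$ be smooth and projective of dimension $2p-1$, with $p\geq2$, and let $L$ be very ample. For every $W\in\CH^p(Y)$ there is a homologically trivial $W'\in\CH^p(Y)$ with
\[
c(W)-c(W')\in L\cdot\HH^{2p-2}(Y,\QQ(p-1)).
\]
\end{prop}

\begin{proof}
Cycles of dimension less than $\frac12\dim Y$ are rationally equivalent to rational combinations of smooth subvarieties \cite{Kl2}. So we may take $W$ to be a smooth subvariety. For $m\gg0$, the same dimension bound gives a section $G$ of $L^{2m}$ that vanishes on $W$ and has smooth zero locus \cite{AK}. Let $F$ be a very general section of $L^m$. Put $D=\{F=0\}$ and $U=Y\setminus D$.

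\emph{The family.} In the total space of $L^m$ times the $t$-line, consider
\[
\cX^\natural:\quad y^2=F^2+tG.
\]
For general $t$, the branch divisor $F^2+tG=0$ is smooth. This follows from Bertini's theorem away from $F=G=0$, and along that locus the differential is $t\,dG\neq0$. Restrict to a Zariski neighborhood $\cS$ of $0$ over which the fibers with $t\neq0$ are smooth. Let $\cX\to\cX^\natural$ be a projective resolution which is an isomorphism over the smooth locus. The open set $\{t=0,\ y=F\neq0\}$ of $X_0$ is a copy of $U$. Along it, $\cX$ is \'etale over $Y\times\cS$.

\emph{The cycle.} Since $G$ vanishes on $W$, the equations $y=\pm F$ define two copies $W^\pm$ of $W\times\cS$ in $\cX^\natural$. Let $\Xi$ be the restriction of $W^+-W^-$ to $\cX^*$. It is anti-invariant under $y\mapsto-y$.

The anti-invariant cohomology of $X_t$ is that of a rank one local system on the complement of the branch divisor, with or without compact supports. This complement is affine, so the cohomology is concentrated in degree $2p-1$. Hence $\Xi$ is fiberwise homologically trivial. Its closure $\bar\Xi$ restricts to $W|_U$ on $U\subset X_0$.

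\emph{The limit.} Let $z$ be given by \eqref{G}. The kernel of $H^0\bB\to V^{\inv}$ is $H^1b(R^{2p-2}\pi_*\QQ(p))$, which has weights $\geq0$. So $J(H^0\bB)\to J(V^{\inv})$ is injective. By Theorem \ref{thmA}(b), $c(z)$ and $c(\imath^*\bar\Xi)$ therefore have the same image in $\HH^1(\bB)$.

Since $f$ is smooth along $U$, restriction to $U$ gives a map
\[
\bB\to h(U)(p)[n]\otimes b(\QQ).
\]
On $\bA$ it is the ordinary restriction followed by $\QQ\to b(\QQ)$. The last map is split injective. We conclude that $c(z)|_U=c(W)|_U$.

Resolve the closure of $U$ in $X_0$, without changing $U$. Pull $z$ back to the resolution and push it forward to $Y$. The result is a homologically trivial $W'\in\CH^p(Y)$ with $W'|_U=z|_U$. By localization, $c(W)-c(W')$ is the Gysin image of a class in $\HH^{2p-2}(D,\QQ(p-1))$.

It remains to see that every such class is restricted from $Y$, since its Gysin image is then a multiple of $L$. We have $H^{2p-3}(D)=H^{2p-3}(Y)$ by weak Lefschetz. The Hodge classes in $H^{2p-2}(D)$ come from $Y$ by the Noether--Lefschetz argument \cite[Ch.~3]{Vo}. Indeed, $D$ is very general, its vanishing cohomology is irreducible under monodromy, and for $m\gg0$ this cohomology has a nonzero part of type $(2p-2,0)$. Now use \eqref{ses}.
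\end{proof}

\subsection{Primitive parts of algebraic classes}
The second step follows the method of Poincar\'e, Lefschetz and Griffiths, with Proposition \ref{cover} in place of Jacobi inversion.

\begin{prop}\label{prim}
Assume (3). Let $P$ be smooth and projective of dimension $2p$, with an ample class $L$. For $Z\in\CH^p(P)$, the primitive part of $[Z]$ is algebraic.
\end{prop}

\begin{proof}
The case $p\leq1$ is clear, so let $p\geq2$. Replace $L$ by a multiple, so that it is very ample, admits Lefschetz pencils, and its smooth members $Y_\tau$ have nonzero vanishing cohomology. Let $\cY\subset P\times|L|$ be the universal member and $T\subset|L|$ the set of smooth members. On $T$, let $\cW$ be the variation with fibers $\bigl(H^{2p-1}(Y_\tau)/H^{2p-1}(P)\bigr)(p)$.

Write $[Z]=\zeta+L\beta$ with $\zeta$ primitive. Lift the Hodge class $\beta$ to $\tilde\beta\in\HH^{2p-2}(P,\QQ(p-1))$, and put $\tilde\zeta=c(Z)-L\tilde\beta$. The class $\zeta$ restricts to zero on each $Y_\tau$ with $\tau\in T$. So $\tilde\zeta$ defines an admissible normal function $\nu_\zeta$ with values in $J(\cW)$.

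\emph{Each value of $\nu_\zeta$ comes from a cycle.} Apply Proposition \ref{cover} to $Z|_{Y_\tau}$. We get a homologically trivial $W'_\tau$ and a class $\beta'$ with
\[
\tilde\zeta|_{Y_\tau}-c(W'_\tau)=L\beta'.
\]
The left side is homologically trivial. By hard Lefschetz on $Y_\tau$, so is $\beta'$. Thus $\beta'$ lies in $J(H^{2p-3}(Y_\tau)(p-1))=J(H^{2p-3}(P)(p-1))$, and $L\beta'$ dies in $J(\cW_\tau)$. Hence $\nu_\zeta(\tau)=\AJ(W'_\tau)$ in $J(\cW_\tau)$.

\emph{The cycles can be chosen in a family.} Relative Hilbert schemes give countably many smooth varieties $H\to T$, carrying fiberwise homologically trivial cycles on $\cY\times_{|L|}H$, such that every $W'_\tau$ occurs as a fiber. The zero locus of an integral admissible normal function is algebraic \cite{BP}. So on each $H$, the locus where the normal function of the cycle equals $\nu_\zeta$ rationally is a countable union of subvarieties.

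The images of all these subvarieties cover $T$, so one of them dominates $T$. It contains a locally closed subvariety that is finite \'etale over a dense open set $T'\subset T$. Push the cycle forward and divide by the degree. This gives a fiberwise homologically trivial cycle on $\cY|_{T'}$ with normal function $\nu_\zeta$. Let $\cZ$ be its closure in $\cY$.

Now $\cY$ is a projective bundle over $P$, and the hyperplane class of $|L|$ restricts to zero on each $Y_\tau$. So there is $Z_0\in\CH^p(P)$ with $\cZ|_{Y_\tau}=Z_0|_{Y_\tau}$ for $\tau\in T'$. Then $[Z_0]$ is primitive. The primitive Hodge class $\eta=\zeta-[Z_0]$ has a lift $\tilde\zeta-c(Z_0)$ whose normal function in $J(\cW)$ vanishes on $T'$.

\emph{The class $\eta$ is zero.} Take a Lefschetz pencil $\tilde P\to\PP^1$ meeting $T'$, and a nonempty affine open set $C\subset\PP^1\cap T'$. The pullback of $\eta$ to $\cY|_C$ lies in $H^1(C,R^{2p-1})$. Its image in $H^1(C,\cW)$ is the class of the normal function, which is zero. So it lies in the image of $H^1(C)\otimes H^{2p-1}(P)$. This image is pure of weight $2p+1$, while $\eta$ has weight $2p$. Hence $\eta$ vanishes on $\cY|_C$, and on $\tilde P$ it is a sum of classes supported on fibers.

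But $\eta$ restricts to zero on every fiber. For a nodal fiber, this holds because the vanishing cycle is nonzero, so that $H^{2p}$ of that fiber injects into $H^{2p}$ of a nearby smooth one. Therefore $\int_P\eta^2=0$. The Hodge--Riemann relations give $\eta=0$, that is, $\zeta=[Z_0]$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmC}}
Assume (3). Let $Y$ be smooth and projective of dimension $m$, with an ample class $L$. Let $x\in H^{2q}(Y)$ be algebraic, with Lefschetz decomposition
\[
x=\sum_{j\geq\max(0,\,2q-m)}L^jx_j.
\]
We show that each primitive class $x_j$ is algebraic.

Fix $j$ and put $\kappa=m-2(q-j)$, so that $\kappa\geq j$. Polarize $P=Y\times\PP^\kappa$ by $L+h$, where $h$ is the hyperplane class. The algebraic class $x\,h^{\kappa-j}$ has degree $2(m-q+j)=\dim P$. In this degree, taking the primitive part is the projection onto the $\mathfrak{sl}_2$-invariants.

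A nonzero $x_{j'}$ generates an irreducible representation of dimension $m-2(q-j')+1$, and $H^*(\PP^\kappa)$ is irreducible of dimension $\kappa+1$. So only the term with $j'=j$ contributes to the invariants. The class
\[
\omega=\sum_{i=0}^\kappa(-1)^iL^ix_j\,h^{\kappa-i}
\]
is killed by $L+h$, and its $\kappa+1$ terms are congruent to one another modulo the image of $L+h$. Hence the primitive part of $x\,h^{\kappa-j}$ is $(-1)^j\omega/(\kappa+1)$. By Proposition \ref{prim}, $\omega$ is algebraic. So is its coefficient of $h^\kappa$, which is $x_j$.

Thus hard Lefschetz holds for algebraic classes on every polarized variety. This is Grothendieck's conjecture $A$. Applied to $Y\times Y$, it implies the Lefschetz standard conjecture for $Y$ \cite{Kl1}. This proves (1). \qed

\end{document}
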